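\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fgl}{\mathfrak{gl}}\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cH}{\mathcal H}\newcommand{\cS}{\mathcal S}
\newcommand{\ga}{\alpha}\newcommand{\gb}{\beta}\newcommand{\gc}{\gamma}
\newcommand{\gd}{\delta}\newcommand{\gl}{\lambda}\newcommand{\gep}{\epsilon}
\newcommand{\Det}{\overrightarrow{\det}\,}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
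\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Explicit expressions for \v Sapovalov elements in all types.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Musson's Type A formulas for \v Sapovalov elements to all types. For any symmetrizable contragredient Lie superalgebra and any Kac--Kazhdan hyperplane, Theorem \ref{all} gives all highest weight vectors of the corresponding weight at the generic point. For a real root of a symmetrizable Kac--Moody superalgebra, Theorem \ref{main} gives the \v Sapovalov element itself, with no denominators, and factors its leading coefficient completely. The Borel subalgebra and the multiplicity are arbitrary, and the root need not be conjugate to a simple root. Theorem \ref{hess} expresses these elements by Hessenberg determinants. Two examples show that, outside Type A, the coefficients need not be products of linear factors and the element can have zeros.
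\end{abstract}
\noindent
\ref{s1} \v Sapovalov elements and their normalization.\\
\ref{s2} The contragredient case.\\
\ref{s3} Real roots and arbitrary Borel subalgebras.\\
\ref{s4} Leading coefficients.\\
\ref{s5} Hessenberg determinants in every type.\\
\ref{s6} Two features of Type A that do not persist.

\section{\v Sapovalov elements and their normalization.}\label{s1}

Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be a symmetrizable contragredient Lie superalgebra over $\C$, with linearly independent simple roots $\Pi$ and positive roots $\Delta^+$. Put $Q=\Z\Pi$, $Q^+=\Z_{\ge0}\Pi$ and $E=\R\Pi$. Let $(\;,\;)$ be the nondegenerate symmetric form on $\fh^*$, define $h_\mu\in\fh$ by $\gl(h_\mu)=(\gl,\mu)$, and fix $\rho$ with $2(\rho,\ga)=(\ga,\ga)$ for $\ga\in\Pi$. For $0\ne\nu\in Q^+$ set
\[
\eta_\nu(\gl)=(\gl+\rho,\nu)-(\nu,\nu)/2,\qquad \cH_\nu=\{\gl\in\fh^*\mid\eta_\nu(\gl)=0\}.
\]
Let $v_\gl$ generate the Verma module $M(\gl)$. Denote by $\cS(\nu)$ the space of rational maps $u:\cH_\nu\to U(\fn^-)^{-\nu}$ such that $\fn^+u(\gl)v_\gl=0$. It is a vector space over the function field $\C(\cH_\nu)$. We write $\doteq$ for equality up to a nonzero complex constant.

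A \v Sapovalov element for a root $\gc$ and a positive integer $m$ is usually defined as a polynomial member of $\cS(m\gc)$ in which the PBW monomial in simple root vectors has coefficient $1$. We call such an element \emph{normalized}. For superalgebras it need not exist, \cite{M2} Example 2.5. We will see that for a real root the polynomial members of $\cS(m\gc)$ form a free module of rank one over the polynomial functions on $\cH_{m\gc}$. We call a generator $\theta_{\gc,m}$ of this module the \emph{\v Sapovalov element}. It is unique up to a constant. A normalized element is a generator, so the two definitions agree whenever the usual one applies.

Musson \cite{M1} found $\theta_{\gc,1}$ in Type A, for odd roots with respect to any Borel subalgebra, and wrote it as a Hessenberg determinant. In Section 4.2 of that paper he considered an extension of the determinant method to other types unlikely. Other formulas for particular superalgebras are in \cite{LLW} and \cite{Sa}. For Kac--Moody algebras there are the monomials with complex exponents of \cite{MFF}. For simple Lie algebras and quantum groups, Mudrov \cite{Mu} uses residues of matrix elements of the inverse \v Sapovalov form; see also \cite{SV} for $\widehat{\fsl}(2)$. Such residues have poles, and they give $\theta_{\gc,m}$ up to a rational function of $\gl$. Recently Musson \cite{M2}, extending \cite{KL}, treated Kac--Moody superalgebras when $\gc$ is conjugate to a simple root under the reflections in the non-isotropic roots of $\Pi$. He gives a formula for one step of the inductive construction, and the highest degree term of the coefficient of $e_{-\gc}^m$.

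We start from the known expansion of the inverse \v Sapovalov form, Lemma \ref{inv}. The main work is to find the exact denominator of a suitable residue. This determines the whole coefficient of $e_{-\gc}^m$, with no conjugacy hypothesis, and leads to a polynomial formula valid at every point of the hyperplane. For imaginary roots we find spanning sets of $\cS(\nu)$, but we do not find generators for the module of its polynomial members.

\section{The contragredient case.}\label{s2}

In this section there is no further hypothesis on $\fg$. The goal is Theorem \ref{all}.

\subsection{Sums over words.}
Choose bases $\{e_b\}$ of $\fn^+$ and $\{f_b\}$ of $\fn^-$, of weights $\pm\gb_b$, such that $[e_b,f_c]=\gd_{bc}h_{\gb_b}$ whenever $\gb_b=\gb_c$. For a \emph{word} $w=(b_1,\dots,b_r)$ put
\[
\mu_k=\gb_{b_1}+\dots+\gb_{b_k},\qquad e_w=e_{b_1}\cdots e_{b_r},\qquad f_w=f_{b_r}\cdots f_{b_1},
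\]
and call $\mu_r$ the weight of $w$. For a linear form $\phi$ on $U(\fn^+)^\mu$ define $\phi_b(z)=\phi(ze_b)$ and
\begin{equation}\label{J}
J(\phi)=\sum_{w\text{ of weight }\mu}\frac{\phi(e_w)\,f_w}{\eta_{\mu_1}\cdots\eta_{\mu_r}}.
\end{equation}
For $\mu=0$ this means $J(\phi)=\phi(1)$. Define $S:U(\fn^-)^{-\mu}\to (U(\fn^+)^\mu)^*$, depending polynomially on $\gl$, by $zuv_\gl=S(u)(z)v_\gl$. The next lemma is a form of the recursion of \cite{ABRR}. For superalgebras see \cite{Ha} Section 3.

\begin{lemma}\label{inv}
We have $J=S^{-1}$ and $e_bJ(\phi)v_\gl=J(\phi_b)v_\gl$.
\end{lemma}
\begin{proof}
The Casimir operator shows that $\sum_bf_be_b$ acts on $M(\gl)^{\gl-\mu}$ by $\eta_\mu(\gl)$. Apply this to $uv_\gl$, then to each $e_buv_\gl$, and so on. The result is $u=JS(u)$. The source and target of $S$ have the same finite dimension, so $J=S^{-1}$. If $e_buv_\gl=u'v_\gl$, then $S(u')=S(u)_b$. This gives the second claim.
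\end{proof}

Call $\nu$ \emph{ordinary} if $(\nu,\nu)\neq0$ or $\nu$ is indivisible in $Q$. Since
\begin{equation}\label{ray}
\eta_{c\nu}=c\,\eta_\nu+c(1-c)(\nu,\nu)/2,
\end{equation}
in this case no $\eta_\mu$ with $0<\mu<\nu$ vanishes identically on $\cH_\nu$. So for any linear form $\phi$ on $U(\fn^+)^\nu$, Lemma \ref{inv} shows that
\begin{equation}\label{R}
R(\phi)=\big(\eta_\nu J(\phi)\big)\big|_{\cH_\nu}=\sum_{w\text{ of weight }\nu}\frac{\phi(e_w)\,f_w}{\eta_{\mu_1}\cdots\eta_{\mu_{r-1}}}\;\in\;\cS(\nu).
\end{equation}

\subsection{Leading terms.}
Let $\xi:E\to\R$ be linear, and choose $\zeta\in\fh^*$ with $(\zeta,\mu)=\xi(\mu)$ on $E$. Write $\fn^\pm=\fn^\pm_<\oplus\fl^\pm\oplus\fn^\pm_>$, where the summands are spanned by the basis vectors for which $\xi(\gb_b)$ is negative, zero and positive respectively. Let
\[
P=P_\xi:U(\fn^\pm)\longrightarrow U(\fl^\pm)
\]
be the projection with kernel $\fn^\pm_<U(\fn^\pm)+U(\fn^\pm)\fn^\pm_>$. It is a map of $U(\fl^\pm)$-bimodules and preserves the PBW filtration. An element of $U(\fn^\pm)^{\pm\mu}$ lies in $U(\fn^\pm)\fn^\pm_>$ if $\xi(\mu)>0$, and in $\fn^\pm_<U(\fn^\pm)$ if $\xi(\mu)<0$. Hence
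\begin{equation}\label{sign}
P(e_w)\ne0\ \Rightarrow\ \xi(\mu_k)\ge0\text{ for all }k,\qquad
P(f_w)\ne0\ \Rightarrow\ \xi(\mu_k)\le0\text{ for all }k.
\end{equation}

\begin{lemma}\label{inj}
Let $X\subseteq\fh^*$ be an affine subspace with $X+\C\zeta=X$, and suppose $\xi(\mu)=0$. If $u:X\to U(\fn^-)^{-\mu}$ is a nonzero rational map with $\fn^+_>u(\gl)v_\gl=0$, then $Pu\neq0$.
\end{lemma}
\begin{proof}
Clear denominators and restrict to a line $\gl_0+t\zeta$ on which $u\ne0$. Let $y$ be the coefficient of the highest power of $t$. On $U(\fn^-)\cong M(\gl_0+t\zeta)$ the vector $e_b$ acts as $e_b^0+te_b^1$. When $e_b$ is moved through a monomial, $t$ appears only when a bracket of $e_b$ with some of the factors lies in $\fh$, and those factors then disappear. So $e_b^1$ lowers the PBW filtration by one, and it induces $\xi(\gb_b)\,\partial/\partial f_b$ on the symmetric superalgebra of $\fn^-$.

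If $\xi(\gb_b)>0$ then $e_b^1y=0$, so $f_b$ does not occur in the symbol of $y$. As $\xi(\mu)=0$, no $f_b$ with $\xi(\gb_b)<0$ occurs either. Thus $Py$ has the same symbol as $y$, and $Py\neq0$.
\end{proof}

\subsection{All highest weight vectors.}
Fix $\nu$. Call $\xi$ \emph{generic} if $Q\cap\ker\xi=Q\cap\R\nu$, and assume this holds. Then $\fl^\pm$ is the sum of the root spaces on the ray through $\pm\nu$. For a linear form $\psi$ on a weight space of $U(\fl^+)$, let $J^0(\psi)$ be the sum \eqref{J} taken over words with all letters in $\fl^+$. By \eqref{ray} it is a rational function of the single variable $s=\eta_\nu$.

Call a polynomial $\psi=\psi(s)$ with values in $(U(\fl^+)^\nu)^*$ \emph{admissible} if, at $s=0$, the function $J^0(\psi)$ is regular and $J^0(\psi_b)$ vanishes for all $e_b\in\fl^+$. This condition involves only the root spaces on the ray.

\begin{theorem}\label{all}
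If $\psi$ is admissible, then $J(\psi P)$ has no pole along $\cH_\nu$. The restrictions of these elements to $\cH_\nu$ belong to $\cS(\nu)$ and span it. In addition:
\begin{itemize}
\item[\rm(a)] If $\nu$ is ordinary, then $\psi$ is admissible if and only if $\psi(0)=0$. Thus $\cS(\nu)$ is spanned by the sums $R(\psi P)$ with $\psi\in(U(\fl^+)^\nu)^*$.
\item[\rm(b)] If $(\nu,\nu)=0$ and $\fl^+$ is abelian, then $\cS(\nu)$ has a basis consisting of the restrictions of $\eta_\nu^{\deg z}J(z^*P)$. Here $z$ runs over the monomial basis of $U(\fl^+)^\nu$, and $z^*$ over the dual basis.
\end{itemize}
\end{theorem}

\begin{proof}
First let $\psi$ be any rational function of $s$ with values in $(U(\fl^+)^\mu)^*$, where $\mu\in Q^+\cap\R\nu$. By Lemma \ref{inv} and \eqref{sign},
\[
\fn^+_>J(\psi P)v_\gl=0,\qquad e_bJ(\psi P)v_\gl=J(\psi_bP)v_\gl\quad(e_b\in\fl^+),\qquad PJ(\psi P)=J^0(\psi).
\]
Let $X$ be a hyperplane $s=c$. Applying Lemma \ref{inj} to the first nonzero Laurent coefficient of $J(\psi P)$ along $X$ gives
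\begin{equation}\label{ord}
\ord_XJ(\psi P)=\ord_XJ^0(\psi).
\end{equation}

Now let $\psi$ be admissible. By \eqref{ord} for $\psi$ and for the $\psi_b$, the restriction $u$ of $J(\psi P)$ to $\cH_\nu$ exists, and $uv_\gl$ is killed by $\fn_>^+$ and $\fl^+$. Thus $U(\fn^+)uv_\gl=U(\fn^+_<)uv_\gl$. Suppose $\fn^+_<uv_\gl\ne0$. A weight vector of greatest height in this space is then a highest weight vector of some weight $\gl-\mu$, with $0<\mu<\nu$ and $\xi(\mu)>0$. The Casimir operator forces $\eta_\mu(\gl)=0$, which fails for generic $\gl\in\cH_\nu$. Hence $u\in\cS(\nu)$.

Next we prove spanning. Since $J$ is injective, \eqref{ord} shows that $J^0$ is invertible in each weight. For $y\in U(\fl^-)^{-\mu}$ put $\psi^y=(J^0)^{-1}y$. By \eqref{ord}, $J(\psi^yP)$ has no pole along any hyperplane $s=c$. The same is then true of $\psi^yP=SJ(\psi^yP)$, so $\psi^y$ is a polynomial in $s$. For $\mu=\nu$ define
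\[
\Lambda(y)=J(\psi^yP)|_{\cH_\nu},\qquad T_b(y)=J^0((\psi^y)_b)|_{s=0}\quad(e_b\in\fl^+).
\]
The second expression exists because it is the projection of $e_b\Lambda(y)v_\gl$. Extend both maps linearly over $\C(\cH_\nu)$. If $u\in\cS(\nu)$, then $u=\Lambda(Pu)$ by Lemma \ref{inj}, and so $T_b(Pu)=0$ for all $b$. The $T_b$ have constant matrices. Therefore $Pu$ is a combination of constant vectors $y$ killed by all $T_b$. For these $y$ the polynomial $\psi^y$ is admissible, as required.

(a) In weights below $\nu$, the map $J^0$ is regular at $s=0$ and has a polynomial inverse. So the conditions on the $\psi_b$ say exactly that $\psi(0)=0$. In that case $J^0(\psi)$ is regular at $0$, and $J(\psi P)$ restricts to $R(\psi'(0)P)$.

(b) Only rearrangements of $z$ contribute to $J^0(z^*)$, and $z^*(e_w)f_w$ is the same for all of them. By \eqref{ray}, $J^0(z^*)$ is a nonzero multiple of $s^{-\deg z}$ times the corresponding monomial in the $f_b$. Each $(z^*)_b$ is zero or, up to sign, dual to a monomial of degree $\deg z-1$. So $s^{\deg z}z^*$ is admissible. The resulting elements project to a basis of $U(\fl^-)^{-\nu}$, and $P$ is injective on $\cS(\nu)$.
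\end{proof}

\begin{remark}
For affine superalgebras at the critical level, Gorelik \cite{G1} already used a projection of this kind to classify the highest weight vectors of a generic Verma module. In that case (b) adds only the formula.
\end{remark}

\section{Real roots and arbitrary Borel subalgebras.}\label{s3}

In this section and the next, $\fg$ is an indecomposable symmetrizable Kac--Moody superalgebra, see \cite{Se} or \cite{G2} Section 1, with no even isotropic simple root. This includes simple Lie algebras, basic classical Lie superalgebras (with $\fgl$ in Type A), and symmetrizable Kac--Moody algebras. The base $\Pi$ is arbitrary.

Reflection at $\ga\in\Pi$ gives a new base. Its positive roots are obtained from $\Delta^+$ by changing the sign of the multiples of $\ga$. For the new $\rho$ we take $\rho+\ga$ if $\ga$ is isotropic, and $\rho-\ga$ otherwise. We use $x=\gl+\rho$ as a common coordinate for all bases, so that $\eta_\mu=(x,\mu)-(\mu,\mu)/2$ does not depend on the base. A root is \emph{real} if it belongs to a base obtained from $\Pi$ by reflections. If $\dim\fg<\infty$, every root is real or twice an odd real root.

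Fix a positive real root $\gc$, with root vectors $e_\gc,f_\gc$, and an integer $m\ge1$. Require $m=1$ if $\gc$ is isotropic, and $m$ odd if $\gc$ is odd. Then $\nu=m\gc$ is ordinary. Put $\cH=\cH_\nu$ and fix a generic $\xi$. For a word $w$ of weight $\nu$ define the structure constant $c_w\in\C$ by
\[
P_\xi(e_w)=c_w\,e_\gc^m.
\]

Choose bases $\Pi=\Pi_0,\Pi_1,\dots,\Pi_l$ with $\gc\in\Pi_l$, such that $\gc$ is positive for each of them and $\Pi_j$ is the reflection of $\Pi_{j-1}$ at $\ga_j$. For example, fix $\Pi_l\ni\gc$ and at each step reflect at a simple root which is negative for $\Pi_l$. We call a chain of this last kind \emph{reduced}.

We attach a rational function $d_\ga$ on $\cH$ to each $\ga=\ga_j$. For $q\ge0$ write
\[
[z]_q=(z-1)(z-2)\cdots(z-q),\qquad [z]_{-q}=\frac1{z(z+1)\cdots(z+q-1)}.
\]
If $\ga$ is non-isotropic, put $\ga^\vee=2\ga/(\ga,\ga)$, $p=(x,\ga^\vee)$ and $q=m(\gc,\ga^\vee)$. The integer $q$ is even when $\ga$ is odd. If $\ga$ is isotropic, put $\varepsilon(\ga)=\pm1$ when $\gc\mp\ga$ is a real root, twice an even real root, or a multiple of an imaginary root, and put $\varepsilon(\ga)=0$ otherwise. The proof of Proposition \ref{odd} shows that the two signs exclude each other. Define $d_\ga$ by the table
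\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
 &\xi(\ga)>0&\xi(\ga)<0\\ \hline
\ga\text{ even}&[p]_q&[p+1]_q\\
\ga\text{ odd, non-isotropic}&[(p+1)/2]_{q/2}&[(p+1)/2]_{q/2}\\
\ga\text{ isotropic, }\varepsilon(\ga)=1&(x,\ga)&(x-m\gc,\ga)\\
\ga\text{ isotropic, }\varepsilon(\ga)=0&1&1\\
\ga\text{ isotropic, }\varepsilon(\ga)=-1&(x-m\gc,\ga)^{-1}&(x,\ga)^{-1}
\end{array}
\]
and set
\[
D_\xi=d_{\ga_1}d_{\ga_2}\cdots d_{\ga_l}.
\]

The theorem below asserts in particular that all denominators in $D_\xi$ cancel. So we can write $D_\xi\doteq a_1\cdots a_n$, where the $a_i$ are affine functions scaled so that $a_i(\gl+t\zeta)=a_i(\gl)+t$. For a word $w$ of weight $\nu$, let $I_w=\{k\mid 1\le k<r,\ \xi(\mu_k)\neq0\}$ and $y_k=\eta_{\mu_k}/\xi(\mu_k)$ for $k\in I_w$. For the other $k<r$, the function $\eta_{\mu_k}$ is a nonzero constant on $\cH$, by \eqref{ray}. Let $\kappa_w$ be the product of these constants and of the numbers $\xi(\mu_k)$, $k\in I_w$. Define the polynomial
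\begin{equation}\label{H}
H_w=\kappa_w^{-1}\sum_{i+j=n-|I_w|}(-1)^j\,\mathsf e_i(a_1,\dots,a_n)\,\mathsf h_j(y_k:k\in I_w),
\end{equation}
where $\mathsf e_i$ and $\mathsf h_j$ are the elementary and complete symmetric polynomials.

\begin{theorem}\label{main}
The polynomial members of $\cS(m\gc)$ form a free module of rank one. Its generator satisfies $P_\xi(\theta_{\gc,m})\doteq D_\xi f_\gc^m$, and
\begin{equation}\label{formula}
\theta_{\gc,m}\;\doteq\;D_\xi\sum_w\frac{c_w\,f_w}{\eta_{\mu_1}\cdots\eta_{\mu_{r-1}}}\;\doteq\;\sum_wc_w\,f_wH_w .
\end{equation}
The sums are over the words of weight $m\gc$ with $\xi(\mu_k)\ge0$ for all $k$.
\end{theorem}

\begin{proof}
Let $R_\xi$ be the first sum in \eqref{formula}. The space $U(\fl^+)^\nu$ is spanned by $e_\gc^m$, so $R_\xi$ spans $\cS(\nu)$ by Theorem \ref{all}(a) and \eqref{sign}.

By Lemma \ref{inv}, $J^0$ inverts the \v Sapovalov form of the rank one algebra generated by $\fh,e_\gc,f_\gc$, taken with the same $x$. In weight $\nu$ that form is a nonzero multiple of $\prod_k\eta_{k\gc}$, where $1\le k\le m$, and $k$ is odd if $\gc$ is odd. This has a simple zero along $\cH$. Therefore
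\begin{equation}\label{lead}
P_\xi R_\xi\doteq f_\gc^m.
\end{equation}
Let $L_\xi$ be the least common denominator of the PBW coefficients of $R_\xi$. By \eqref{lead} and unique factorization, the polynomial members of $\cS(\nu)$ are the polynomial multiples of $\theta_{\gc,m}\doteq L_\xi R_\xi$, and $P_\xi\theta_{\gc,m}\doteq L_\xi f_\gc^m$.

If $\gc$ is simple then $L_\xi\doteq1$. Propositions \ref{even} and \ref{odd} below show that passing from $\Pi_j$ to $\Pi_{j-1}$ multiplies $L_\xi$ by $d_{\ga_j}$. Hence $L_\xi\doteq D_\xi$.

It remains to remove the denominators. For a rational function $g$ on $\cH$, let $\lfloor g\rfloor(\gl)$ be the constant term in the expansion of $g(\gl+t\zeta)$ at $t=\infty$. This operation is linear and fixes polynomials. So we may apply it term by term to $a_1\cdots a_nR_\xi$. The coefficient of $c_wf_w$, evaluated at $\gl+t\zeta$, is
\[
\kappa_w^{-1}\,t^{\,n-|I_w|}\prod_i(1+a_i/t)\prod_{k\in I_w}(1+y_k/t)^{-1},
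\]
and its constant term is $H_w$.
\end{proof}

If the $y_k$ form a sublist of the $a_i$, then $\kappa_wH_w$ is the product of the remaining $a_i$. This is what happens in Type A, see Example \ref{A}.

Let $\sigma$ be the anti-involution of $U(\fg)$ which fixes $\fh$, exchanges positive and negative Chevalley generators, and satisfies $\sigma(yz)=\sigma(z)\sigma(y)$.

\begin{corollary}\label{tensor}
On $\cH$ we have
\[
\theta_{\gc,m}\otimes\sigma(\theta_{\gc,m})\doteq D_\xi D_{-\xi}\sum_{w\text{ of weight }m\gc}\frac{f_w\otimes e_w}{\eta_{\mu_1}\cdots\eta_{\mu_{r-1}}}.
\]
\end{corollary}
\begin{proof}
By \eqref{R} the sum has the form $\theta_{\gc,m}\otimes z$. It is invariant under $y\otimes z\mapsto\sigma z\otimes\sigma y$, because $\{\sigma f_b\},\{\sigma e_b\}$ is another pair of dual bases. So it is a rational multiple of the left side. To find the multiple, apply $P_\xi\otimes P_\xi$ and use \eqref{lead} and $P_\xi\sigma=\sigma P_{-\xi}$.
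\end{proof}

For Lie algebras this gives a formula without structure constants.

\begin{corollary}
Let $\fg$ be a symmetrizable Kac--Moody algebra. Then
\[
\theta_{\gc,m}\doteq D_\xi D_{-\xi}\sum\frac{f_{\gb_r}\cdots f_{\gb_2}f_{\gb_1}}{\eta_{\gb_1}\,\eta_{\gb_1+\gb_2}\cdots\eta_{\gb_1+\dots+\gb_{r-1}}},
\]
summed over all sequences of simple roots with $\gb_1+\dots+\gb_r=m\gc$. Each coefficient may be replaced by its polynomial part $\lfloor\;\rfloor$.
\end{corollary}
\begin{proof}
In Corollary \ref{tensor}, apply to the second factor the character $\chi$ of $U(\fn^+)$ which is $1$ on simple root vectors. It kills all other root vectors. Here a normalized element exists, \cite{Sh}, \cite{M2} Section 3, so $\chi(\sigma\theta_{\gc,m})$ is a nonzero constant.
\end{proof}

\section{Leading coefficients.}\label{s4}

We now determine how $L_\xi$ changes under a reflection. Write $\theta=\theta_{\gc,m}\doteq L_\xi R_\xi$. Fix a simple root $\ga\ne\gc$, and use primes for objects attached to the base reflected at $\ga$. Let $e,f$ be the root vectors of weights $\pm\ga$. Let $\fm\subset\fn^-$ be the sum of the root spaces for roots not proportional to $\ga$. It is stable under $\ad e$ and $\ad f$, and $P_\xi$ and $P'_\xi$ agree on $U(\fm)$.

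Since $[z]_q[1-z]_{-q}=(-1)^q$, the table gives $d_{-\ga}\doteq d_\ga^{-1}$. So in proving $L_\xi\doteq d_\ga L_\xi'$ we may exchange the two bases.

\subsection{Reduction to rank two.}
By a \emph{plane} we mean a two dimensional subspace $\Gamma\subseteq E$ spanned by $\gc$ and an element of $Q$. A \emph{$\Gamma$-factor} is a function $(x,\mu)+c$ on $\cH$ with $\mu\in\Gamma\setminus\R\gc$. Factors belonging to different planes are not proportional. From the form of $R_\xi$ we have $L_\xi\doteq\prod_\Gamma L_{\xi,\Gamma}$, where $L_{\xi,\Gamma}$ is a product of $\Gamma$-factors. Let $R_\xi^\Gamma$ be the part of $R_\xi$ coming from words all of whose roots lie in $\Gamma$.

\begin{lemma}\label{plane}
The least common denominator of $R^\Gamma_\xi$ is $L_{\xi,\Gamma}$. In particular $L_{\xi,\Gamma}\doteq L'_{\xi,\Gamma}$ if $\ga\notin\Gamma$.
\end{lemma}
\begin{proof}
Choose $\xi_0$ with $Q\cap\ker\xi_0=Q\cap\Gamma$. Take $t>0$ small, so that $\xi_1=\xi_0+t\xi$ is generic and has the sign of $\xi_0$ on every $\mu\notin\Gamma$ with $0<\mu<\nu$. By \eqref{sign},
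\[
P_{\xi_0}R_{\xi_1}=R_{\xi_1}^\Gamma=R_\xi^\Gamma,\qquad\text{so}\qquad P_{\xi_0}\theta\doteq L_{\xi_1}R_\xi^\Gamma.
\]
Let $X\subset\cH$ be the zero set of a $\Gamma$-factor. As $\theta$ is a generator, $\theta|_X\ne0$. By Lemma \ref{inj} for $\xi_0$, the polynomial $P_{\xi_0}\theta$ is nonzero on $X$. This proves that the least common denominator of $R_\xi^\Gamma$ is $L_{\xi_1,\Gamma}$.

Next, $(L_\xi/L_{\xi_1})f_\gc^m\doteq P_\xi R_{\xi_1}$. By \eqref{sign}, a word contributing to the right side satisfies $\xi(\mu_k)\le0\le\xi_1(\mu_k)$. So none of its $\mu_k$ lies in $\Gamma\setminus\R\gc$. Thus no $\Gamma$-factor divides the denominator of $L_\xi/L_{\xi_1}$. By symmetry none divides the numerator.
\end{proof}

\subsection{Non-isotropic reflections.}
We need a computation for an $\fsl(2)$-triple $\mathbf e,\mathbf h,F$. Put $\mathbf s=\exp(\mathbf e)\exp(-F)\exp(\mathbf e)$. For a finite dimensional module $V$, make $V[F]=V\otimes\C[F]$ a $\C[F]$-bimodule by $Fv-vF=F\cdot v$. Applying $V[F]$ to a highest weight vector identifies it with $V\otimes M$, where $M$ is the Verma module of highest weight $p-1$.

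\begin{lemma}\label{sl2}
Fix $V$ and $q\in\Z$, and let $p$ be a large integer. Suppose $u\in V[F]$ has weight $-q$, and its image in $V\otimes M$ is killed by $\mathbf e$. Then $\tilde u=F^{p-q}uF^{-p}$ lies in $V[F]$. If $u_0,\tilde u_0\in V$ are defined by $u\equiv u_0$ mod $V[F]F$ and $\tilde u\equiv\tilde u_0$ mod $FV[F]$, then
\[
u_0=[p]_q\,\mathbf s(\tilde u_0).
\]
\end{lemma}
\begin{proof}
Since $\mathbf e$ sends $F^j$ to $j(p-j)F^{j-1}$ in $M$, the element $u$ is determined by $u_0$. So we may assume that $V$ is simple with $-q$ as a weight, and treat one $u$ with $u_0\neq0$. Realize $V$ as the forms of degree $r+k$ in $X,Y$, where $r,k\ge0$, $k-r=q$, $F\cdot X=Y$ and $F\cdot Y=0$. Then $\mathbf sX=-Y$ and $\mathbf sY=X$. Both $X$ and
\[
Y_p=(p-1)Y-XF=-F^{1-p}XF^p
\]
send highest weight vectors of weight $p-1$ in $\C[X,Y]\otimes M$ to vectors killed by $\mathbf e$. So we can take
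\[
u=X^rY_{p-k+1}\cdots Y_{p-1}Y_p=X^rF^{k-p}(-X)^kF^p.
\]
Since $Y$ commutes with $F$, we get $u_0=[p]_kX^rY^k$. Also $\tilde u=F^{p-q}X^rF^{k-p}(-X)^k$. Expand
\[
X^rF^{k-p}=\sum_j\binom{k-p}{j}F^{k-p-j}(-\ad F)^jX^r.
\]
This shows that $\tilde u\in V[F]$, and that only $j=r$ contributes to $\tilde u_0$. Hence $\tilde u_0=[p-q]_rY^r(-X)^k$. Finally $[p]_k=[p]_q[p-q]_r$.
\end{proof}

\begin{proposition}\label{even}
If $\ga$ is non-isotropic, then $L_\xi\doteq d_\ga L'_\xi$.
\end{proposition}
\begin{proof}
We may assume $\xi(\ga)>0$. Put $U=U(\fn^-)$. Let $F=f$ if $\ga$ is even, and $F=f^2$ if $\ga$ is odd. Complete $F$ to an $\fsl(2)$-triple of root and Cartan vectors. Then $\mathbf s$ is an automorphism of $\fg$ inducing the reflection $s_\ga$.

We first relate $\theta$ and $\theta'$ by \v Sapovalov's argument \cite{Sh}. In the localization of $U$ at $F$, conjugation by $F^z$ is defined for all $z\in\C$ by the finite sum $\sum_j\binom zj(\ad F)^j(\,\cdot\,)F^{-j}$, and it is invertible. So
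\[
\Psi(x)=f^{p-q}\,\theta(x)\,f^{-p}
\]
is polynomial in $x\in\cH$ and has the same zeros as $\theta$. For odd $\ga$ we read this as $f^{1-q}(F^z\theta F^{-z})f^{-1}$ with $z=(p-1)/2$.

Consider the dense set of $x$ for which $p$ is a large integer, odd if $\ga$ is odd. For such $x$, the vectors $f^pv_\gl$ and $f^{p-q}\theta v_\gl$ are killed by $\fn^+$. The second has negative weight for our $\fsl(2)$, which acts locally finitely on $M(\gl)/Uf^pv_\gl$. So it lies in the Verma submodule $Uf^pv_\gl$. By density, for all $x$ we have $\Psi(x)\in U$ and $\fn^+\Psi(x)v_{s_\ga x-\rho}=0$. As the zeros of $\Psi$ contain no hypersurface, $\theta'\doteq\mathbf s(\Psi)$.

Define $u_0,A\in U(\fm)$ by $\theta\equiv u_0$ mod $Uf$ and $\Psi\equiv A$ mod $fU$. Since $\xi(\ga)>0$,
\[
P_\xi(u_0)\doteq L_\xi f_\gc^m,\qquad P_\xi(\mathbf sA)\doteq L'_\xi f_\gc^m.
\]
It therefore suffices to show $u_0=\pm d_\ga\,\mathbf s(A)$ on our dense set. Now $U(\fm)$ is a sum of finite dimensional $\fsl(2)$-modules. So for even $\ga$ this is Lemma \ref{sl2}.

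For odd $\ga$ write $\theta=u+u_1f$ with $u,u_1\in U(\fm)[F]$. The decomposition
\[
M(\gl)=U(\fm)[F]v_\gl\oplus U(\fm)[F]fv_\gl
\]
is $\fsl(2)$-stable. So Lemma \ref{sl2} applies to $u$, with $p,q$ replaced by $p_0=(p+1)/2$ and $q_0=q/2$. We have
\[
f\Psi=\tilde uf+F^{p_0-q_0}u_1F^{1-p_0},\qquad f\Psi\equiv[f,A]\pm Af\mod FU.
\]
Comparing components in $U(\fm)[F]f$ gives $\tilde u_0=\pm A$. Hence $u_0=\pm[p_0]_{q_0}\mathbf s(A)$.
\end{proof}

\subsection{Odd reflections.}
We use the following classification theorem \cite{Ho}, \cite{Se}: if $\fg$ has an isotropic simple root, then it is finite dimensional or affine. In the affine case we also use these facts, which are read off from the twisted loop realizations in \cite{L}. The imaginary roots are multiples of an element $\gd$ which is positive for every base and orthogonal to $Q$. There are finitely many roots modulo $\Z\gd$. If $\gb$ is real and isotropic, the roots in $\R\gb+\R\gd$ outside $\R\gd$ are $\pm\gb+\Z\gd'$, for some positive multiple $\gd'$ of $\gd$. They are odd and real, and each such root $\gb'$ satisfies
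\begin{equation}\label{loop}
[\fg^{\gb'},\fg^{\gd'}]=\fg^{\gb'+\gd'}.
\end{equation}

\begin{proposition}\label{odd}
If $\ga$ is isotropic, then $L_\xi\doteq d_\ga L'_\xi$.
\end{proposition}
\begin{proof}
Put $a=(x,\ga)$ and $b=(x-m\gc,\ga)$. We transport highest weight vectors in the usual way, as in \cite{M2} Example 2.5. The vector $v'=fv_\gl$ is a highest weight vector for the reflected base, and $ev'=av_\gl$. The vector $e\theta'v'$ is killed by $\fn^+$, so it equals $g\theta v_\gl$ for a polynomial $g$. Writing $\theta'=A+eB$ with $A,B\in U(\fm)$, we obtain
\begin{equation}\label{g}
g\theta=\pm aA+[e,A]f.
\end{equation}
Similarly $f\theta ev'=g'\theta'v'$ for a polynomial $g'$. Since $fe\theta'v'=b\theta'v'$, we have $gg'=ab$. Apply $P_\xi$ to \eqref{g} if $\xi(\ga)>0$, and $P'_\xi$ to its analog for $g'$ if $\xi(\ga)<0$. The result is
\begin{equation}\label{ratio}
L_\xi/L'_\xi\doteq a/g\ \text{ if }\xi(\ga)>0,\qquad L_\xi/L'_\xi\doteq b/g\ \text{ if }\xi(\ga)<0.
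\end{equation}
Note that $g$ does not depend on $\xi$. When $\varepsilon(\ga)=1$ we must show $g\doteq1$, and one choice of $\xi$ suffices for this. Let $\Gamma=\R\ga+\R\gc$. By Lemma \ref{plane}, $L_\xi/L_\xi'\doteq L_{\xi,\Gamma}/L'_{\xi,\Gamma}$.

Suppose first that $\Gamma$ contains no imaginary root. Take a linear form on $E$ which vanishes on $\Gamma$ and on no other root, and which is positive on $\gd$ in the affine case. It is negative on finitely many positive roots. Reflecting repeatedly at simple roots on which it is negative, we reach a base with two elements spanning $\Gamma$. So $\fg_\Gamma=\fh\oplus\bigoplus_{\gb\in\Gamma\setminus0}\fg^\gb$ is finite dimensional and contragredient of rank two. It has an isotropic root, so it is decomposable or of type $\fsl(2|1)$ or $\osp(3|2)$. The sum $R_\xi$ for $\fg_\Gamma$ is $R_\xi^\Gamma$. By Lemma \ref{plane} we may therefore compute $L_\xi/L'_\xi$ in $\fg_\Gamma$. There are three cases.

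\smallskip\noindent\textbf{Case 1.} $\fg_\Gamma$ is decomposable. Then $\varepsilon(\ga)=0$. The root $\gc$ is simple in $\fg_\Gamma$ for both bases, so $L_\xi\doteq L_\xi'$.

\smallskip\noindent\textbf{Case 2.} $\fg_\Gamma$ has type $\fsl(2|1)$, or it has type $\osp(3|2)$ and $\gc$ is non-isotropic. Exactly one of $\gc\pm\ga$ is proportional to a root, and it is a real root. Exchanging the bases if necessary, assume it is $\gc-\ga$. Then the reflected base of $\fg_\Gamma$ is $\{-\ga,\gc\}$, and $(\gc,\ga)\ne0$. Thus $A=\theta'=f_\gc^m$. The constant element $[e,A]$ is nonzero, because $[f,A]=0$ and so $[f,[e,A]]=-m(\gc,\ga)A$. By \eqref{g}, $g\doteq1$.

\smallskip\noindent\textbf{Case 3.} $\fg_\Gamma$ has type $\osp(3|2)$ and $\gc$ is isotropic. Exchanging the bases if necessary, we can write $\gc=\gd_1+\gep_1$ and $\ga=\gd_1-\gep_1$, where $\gep_1$ is an even root and $\gd_1$ is an odd root. So $\varepsilon(\ga)=1$. The two bases are $\{\ga,\gep_1\}$ and $\{-\ga,\gd_1\}$. On $\cH$ the functions $(x,\gep_1^\vee)$ and $(x,\gd_1^\vee)$ have a common value $p\doteq a$. Take $\xi(\ga)>0$, so that $\xi(\gep_1)<0$. Proposition \ref{even}, applied to $\gep_1$ and $\gd_1$, gives $L_\xi\doteq p(p-1)$ and $L'_\xi\doteq p-1$. By \eqref{ratio}, $g\doteq1$.

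\smallskip
Finally suppose $\gd\in\Gamma$. The form vanishes on $\Gamma$, so $\gc$ is isotropic and $m=1$. Put $K=(x,\gd')$. On $\cH$ we have $\eta_{i\gc+j\gd'}=jK$, and $a=b\doteq K$. Let $k$ be maximal such that $\gb_0=\gc-k\gd'$ is positive, and take $\xi(\gd)<0$. We claim that, for any base for which $\gc$ is positive,
\begin{equation}\label{K}
L_{\xi,\Gamma}\doteq K^k.
\end{equation}
A reduced chain has exactly $k$ reflections at roots of $\Gamma$, namely at $\gc-j\gd'$ for $1\le j\le k$. By \eqref{ratio} and Lemma \ref{plane}, $L_{\xi,\Gamma}$ divides $K^k$.

Conversely, the coefficient of $K^{-k}$ in $R_\xi^\Gamma$ comes from the words of length $k+1$. Consider its symbol of degree $k+1$, and the part of the symbol with one factor $f_{\gb_0}$ and $k$ factors in $\fg^{-\gd'}$. By \eqref{sign}, a contributing word starts with $\gb_0$. For such a word
\[
c_we_\gc=[\dots[e_{\gb_0},e_{b_2}],\dots,e_{b_{k+1}}].
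\]
Put $\gb_i=\gb_0+i\gd'$, and write $[e_{\gb_{i-1}},e_b]=n_{ib}e_{\gb_i}$ for $e_b\in\fg^{\gd'}$. The part considered is then a nonzero multiple of $f_{\gb_0}\prod_{i=1}^k\big(\sum_bn_{ib}f_b\big)$. This is nonzero by \eqref{loop}, since $\gd'$ is even. Lemma \ref{plane} now gives \eqref{K}.

Exchanging the bases if necessary, we have $\ga=\gc-j\gd'$, so $\varepsilon(\ga)=1$. Here $j>0$ because $\ga$ is simple. Reflection at $\ga$ lowers $k$ by one. Hence $L_\xi/L'_\xi\doteq K$, and $g\doteq1$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Hessenberg determinants in every type.}\label{s5}

Let $\fg$ be any symmetrizable contragredient Lie superalgebra, and let $\nu$ be ordinary. Let $V$ be a $U(\fn^+)$-module graded by weights, with finite dimensional weight spaces. Fix $v_0\in V^\omega$ and a linear form $v^*$ on $V^{\omega+\nu}$, extended by zero to the other weight spaces.

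Choose a weight basis $v_1,\dots,v_N$ of $\bigoplus_{0<\mu<\nu}V^{\omega+\nu-\mu}$, in order of increasing height. If $v_i$ has weight $\omega+\nu-\mu$, put $z_i=\eta_\mu$. Let $v_i^*$ be the coordinate forms, and set $v_{N+1}^*=v^*$. Define $F_{ij}=\sum_bv_j^*(e_bv_i)f_b\in\fn^-$ and
\[
B=\begin{bmatrix}
F_{01}&F_{02}&\cdots&F_{0N}&F_{0,N+1}\\
-z_1&F_{12}&\cdots&F_{1N}&F_{1,N+1}\\
0&-z_2&\cdots&F_{2N}&F_{2,N+1}\\
\vdots&&\ddots&\vdots&\vdots\\
0&0&\cdots&-z_N&F_{N,N+1}
\end{bmatrix}.
\]
As in \cite{M1}, $\Det$ is the determinant in which the factors of each term are multiplied in the order of their columns.

\begin{theorem}\label{hess}
\begin{itemize}
\item[\rm(a)] For every $\gl\in\cH_\nu$, the vector $(\Det B)v_\gl$ is killed by $\fn^+$. These determinants span $\cS(\nu)$.
\item[\rm(b)] In the setting of Theorem \ref{main}, suppose that
\begin{equation}\label{edge}
\fn^+_>v_0=0,\qquad v^*(\fn^+_<V)=0,\qquad v^*(e_\gc^mv_0)=1.
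\end{equation}
Then $c_w=v^*(e_wv_0)$, the polynomial $D_\xi$ divides $z_1\cdots z_N$ on $\cH$, and
\[
\Det B\doteq\frac{z_1\cdots z_N}{D_\xi}\;\theta_{\gc,m}.
\]
Data satisfying \eqref{edge} exist for every $\gc$, $m$ and $\xi$.
\end{itemize}
\end{theorem}
\begin{proof}
A term of $\Det B$ is determined by the columns $i_1<\dots<i_k<N+1$ in which the subdiagonal entry is not used. The sign of the permutation cancels the signs on the subdiagonal. So the term is
\[
F_{0i_1}F_{i_1i_2}\cdots F_{i_k,N+1}\prod_{i\notin\{i_1,\dots,i_k\}}z_i.
\]
Summing gives $\Det B=z_1\cdots z_NR(\phi)$, where $\phi(y)=v^*(yv_0)$. Every linear form $\phi$ arises from $V=U(\fn^+)$. So (a) follows from \eqref{R} and Theorem \ref{all}(a).

Under \eqref{edge}, $\phi$ factors through $P_\xi$ and $\phi(e_w)=c_w$. Thus $R(\phi)=R_\xi$, and we apply Theorem \ref{main}. For existence take $V=U(\fn^+)/U(\fn^+)\fn^+_>$ and $v_0=1$, with $v^*$ induced by $P_\xi$.
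\end{proof}

The first two conditions in \eqref{edge} hold whenever $\xi$ attains its maximum over the weights of $V$ at $\omega$. For $m=1$ this often gives a small matrix.

\begin{example}\label{A}
Let $\fg$ be a general linear superalgebra with any Borel subalgebra. Order the weights $\gep_1,\dots,\gep_n$ of the natural module $V$ so that the Borel subalgebra is upper triangular, and put $s_i=(\gep_i,\gep_i)=\pm1$. The vector dual to the matrix unit $e_{ij}$ is $s_ie_{ji}$. Take $\gc=\gep_1-\gep_n$, $\omega=\gep_n$, and $\xi(\gep_1-\gep_k)>0$ for $1<k<n$. For $I=\{n>i_1>\dots>i_t>1\}$ put $f_I=e_{n,i_1}e_{i_1,i_2}\cdots e_{i_t,1}$. Then
\[
\Det B\doteq\sum_If_I\prod_{k\notin I}s_k\,\eta_{\gep_1-\gep_k}.
\]
This element is normalized, so it is $\theta_{\gc,1}$, and $D_\xi\doteq\prod_{1<k<n}\eta_{\gep_1-\gep_k}$. We recover the main theorems of \cite{M1} Sections 2 and 3, now for $\gc$ of either parity.
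\end{example}

\begin{example}\label{osp}
Let $\fg$ be orthosymplectic with any Borel subalgebra, and let $V$ be the natural module. Let $\gc=\omega'-\omega$, where $\omega,\omega'$ are linearly independent weights of $V$. Every isotropic root has this form. The segment $[\omega,\omega']$ is an edge of the convex hull of the weights, so \eqref{edge} holds for a suitable $\xi$.

Each intermediate weight $\omega''$ outside $\R\omega+\R\omega'$ determines a plane of type $\fsl(3)$ or $\fsl(2|1)$, with simple roots $\omega'-\omega''$ and $\omega''-\omega$. By Lemma \ref{plane} and Example \ref{A}, this plane contributes the factor $\eta_{\omega'-\omega''}$ to $D_\xi$. The only other possible intermediate weights are $0$ and one of $-\omega,-\omega'$. So $\theta_{\gc,1}$ is a Hessenberg determinant of order less than $\dim V$, divided by at most two linear factors.
\end{example}

\begin{example}
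Let $\fg$ be a simply laced simple Lie algebra of rank at least two, for instance $E_8$, with $(\gc,\gc)=2$. Choose a root $\gb$ with $(\gb,\gc)=1$. On the weights of $\fg$, the form $(\gc-2\gb,\,\cdot\,)$ attains its maximum exactly at $-\gb$ and $\gc-\gb$. For a generic $\xi$ close to this form, \eqref{edge} holds with $V=\fg$, $\omega=-\gb$ and $m=1$.
\end{example}

\section{Two features of Type A that do not persist.}\label{s6}

In Example \ref{A} the PBW coefficients are products of linear factors, and one of them is $1$. Neither property can be added to Theorem \ref{main}.

\begin{proposition}
Let $\fg=\mathfrak{sp}(8)$ and $\gc=\gep_1+\gep_2$. For every ordering of the positive roots, some PBW coefficient of $\theta_{\gc,1}$ is an irreducible quadratic polynomial on $\cH$.
\end{proposition}
\begin{proof}
Use Example \ref{osp} with $\omega'=\gep_1$ and $\omega=-\gep_2$. The intermediate weights are $\gep_2,\pm\gep_3,\pm\gep_4$. The longest term of $\Det B$ has a nonzero constant coefficient, so $\Det B\doteq\theta_{\gc,1}$. Use $\gl_i=(\gl,\gep_i)$, $i=1,3,4$, as coordinates on $\cH$. Consider the PBW monomial with roots
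\[
\gep_1-\gep_2,\quad\gep_2-\gep_3,\quad\gep_3-\gep_4,\quad\gep_2+\gep_4.
\]
Terms with more than four root vectors have coefficients of degree less than two. So the quadratic part of its coefficient comes from the two terms with exactly these roots. They pass through the weights $\gep_2,\gep_3,\gep_4$ and $\gep_2,-\gep_4,-\gep_3$ respectively.

Take the root vectors $e_{i,j}-e_{-j,-i}$ for $\gep_i-\gep_j$, and $e_{2,-4}+e_{4,-2}$ for $\gep_2+\gep_4$. Then both matrix coefficients equal $1$. The quadratic part is therefore
\[
(\gl_1+\gl_3)(\gl_1+\gl_4)+(\gl_1-\gl_3)(\gl_1-\gl_4)=2(\gl_1^2+\gl_3\gl_4),
\]
which is irreducible.
\end{proof}

\begin{proposition}
Let $\fg=D(2,1;\ga)$, for example $\osp(4|2)$, with a base of three isotropic roots $\gb_1,\gb_2,\gb_3$. Let $\gc$ be the isotropic root $\gb_1+\gb_2+\gb_3$. Then $0\in\cH_\gc$, and every polynomial member of $\cS(\gc)$ vanishes at $\gl=0$.
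\end{proposition}
\begin{proof}
We have $(\rho,\gb_i)=0$, so $\eta_\gc$ and the $\eta_{\gb_i}$ vanish at $0$. The positive roots are $\gc$, the $\gb_i$, and the even roots $\gc-\gb_i$. They form three planes of type $\fsl(2|1)$. By Lemma \ref{plane} and Proposition \ref{even},
\[
D_\xi D_{-\xi}\doteq\prod_{i=1}^3\eta_{\gb_i}\,\eta_{\gc-\gb_i}.
\]
Each denominator in Corollary \ref{tensor} divides some $\eta_{\gb_i}\eta_{\gc-\gb_j}$. So each term on the right side of that corollary is a polynomial vanishing at $0$. Hence $\theta_{\gc,1}(0)=0$.
\end{proof}

In this example the monomial in simple root vectors exists, and yet no coefficient can be normalized to $1$. In general, Theorem \ref{main} shows that $\theta_{\gc,m}(\gl)\neq0$ as soon as $D_\xi(\gl)\ne0$ for one generic $\xi$. We have not determined the full zero set.

\end{document}
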